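\documentclass[a4paper,abstracton]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{Optimal Approximation Ratios for\\ Generalized Bin Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\textnormal{\textsc{opt}}}
\newcommand{\ALG}{\textnormal{\textsc{alg}}}
\newcommand{\prob}[1]{\textnormal{\textsc{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmax}{p_{\max}}
\newcommand{\PNP}{\mathrm{P}=\mathrm{NP}}

\begin{document}

\maketitle

\begin{abstract}
\noindent An instance of \prob{Generalized Bin Covering} consists of $n$ items with sizes and $m$ bins with demands and profits. A bin pays its profit if the items placed on it meet its demand, and the total profit is to be maximized. No ratio below $2$ is achievable in polynomial time unless $\PNP$. Hellwig and Souza gave a $5$-approximation, and Zhang and Zhao recently obtained the ratio $2+\eps$ in time $m^{O(1/\eps^2)}$ times a polynomial. We attain the ratio $2$ exactly, in time $O(nm)$ after sorting.

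We then determine the best ratio as a function of the largest profit $\pmax$ of a single bin. For every fixed $\eps>0$ we give a polynomial time algorithm that loses at most $\max\{\pmax,\eps\,\OPT\}$. Consequently, for every rational $0<\alpha\le 1/2$, the best ratio on instances with $\pmax\le\alpha\,\OPT$ is exactly $1/(1-\alpha)$, unless $\PNP$. The main tool is a polynomial time algorithm that loses only $O(\pmax\log(2+\OPT/\pmax))$. It improves the best known asymptotic guarantee from $(1-\eps)\OPT-O(\eps^{-3})\pmax$ to $(1-\eps)\OPT-O(\log(2/\eps))\pmax$, with a running time that does not depend on $\eps$. All algorithms are deterministic and apply to both unit and infinite supply of bins.
\end{abstract}

\section{Introduction}

\paragraph{Models and Motivation}
The \prob{Generalized Bin Covering} problem was introduced by Hellwig and Souza~\cite{HS}. Its input is a set $I=\{1,\dots,m\}$ of bins and a set $J=\{1,\dots,n\}$ of items. Bin $i$ has a \emph{demand} $d_i$ and a \emph{profit} $p_i$, and item $j$ has a \emph{size} $s_j$. A solution places each item on at most one bin. The \emph{load} of a bin is the total size placed on it, and the bin is \emph{covered} if its load is at least its demand. We seek a solution in which the covered bins have maximum total profit. One may think of the bins as orders that are paid only when served in full, and of the items as indivisible resources. The case $p_i=d_i$ is called \prob{Variable-Sized Bin Covering}, and $p_i=d_i=1$ is classical \prob{Bin Covering}.

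What we have described is the \emph{unit supply model}. In the \emph{infinite supply model} each bin may be used any number of times. The second model reduces to the first by taking $n$ copies of every bin, so we work with unit supply unless stated otherwise.

We write $\OPT$ for the optimal profit, $\ALG$ for the profit of the algorithm under discussion, and $\pmax=\max_i p_i$. A \emph{$\rho$-approximation} is a polynomial time algorithm with $\OPT\le\rho\,\ALG$ on all instances. Deciding whether two equal bins can both be covered contains \prob{Partition}. This rules out $\rho<2$ unless $\PNP$, but it only forces an algorithm to lose \emph{one} bin. Two questions suggest themselves. Is the ratio $2$ attainable? And on instances where every bin is worth at most, say, a tenth of the optimum, does one have to lose more than that tenth?

\paragraph{Our Contribution}
We answer both questions. In Section~\ref{sec:two} we give a $2$-approximation with running time $O(nm+n\log n+m\log m)$ (Theorem~\ref{thm:two}). This improves the ratio $5$ of~\cite{HS} and the ratio $2+\eps$ of Zhang and Zhao~\cite{ZZ}, and it is faster than both algorithms. It also improves the ratios $9/4$ of~\cite{HS} and $2+\eps$ of~\cite{ZZ} for \prob{Variable-Sized Bin Covering}. The algorithm is a dynamic program that replaces the enumeration of bin sets in~\cite{ZZ}.

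Section~\ref{sec:fine} contains the main technical work. Theorem~\ref{thm:log} gives a polynomial time algorithm with
\[
\ALG\ \ge\ \OPT-O\bigl(\pmax\log(2+\OPT/\pmax)\bigr).
\]
In particular, there is an asymptotic fully polynomial time approximation scheme (AFPTAS) for arbitrary profits, whose additive term is $O(\log(2/\eps))\pmax$. For classical \prob{Bin Covering} the loss is $O(\log(2+\OPT))$ bins. We are not aware of an earlier bound of this order even in that case.

Building on this, Theorem~\ref{thm:one} gives, for every fixed $\eps>0$, a polynomial time algorithm with
\[
\ALG\ \ge\ \OPT-\max\{\pmax,\ \eps\,\OPT\}.
\]
The error is the maximum of the two terms and not their sum. For this reason we obtain the ratio $1/(1-\alpha)$ exactly on instances with $\pmax\le\alpha\,\OPT$, and Theorem~\ref{thm:tight} shows that this is optimal for every rational $0<\alpha\le1/2$. The degree of the polynomial in Theorem~\ref{thm:one} grows very quickly with $1/\eps$. A running time polynomial in $1/\eps$ is impossible unless $\PNP$ (Observation~\ref{obs:logstar}).

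We do not determine the best purely additive error. For classical \prob{Bin Covering} it lies between $\Omega(\log^*\OPT)$ and $O(\log\OPT)$, which is the same range that remains open for \prob{Bin Packing}.

\paragraph{Related Work}
Assmann et al.~\cite{AJKL} gave a $2$-approximation for classical \prob{Bin Covering}. Asymptotic approximation schemes are due to Csirik, Johnson, and Kenyon~\cite{CJK} and to Jansen and Solis-Oba~\cite{JS}. Besides their $5$-approximation, which takes time $O(nm\sqrt{m+n})$, Hellwig and Souza~\cite{HS} proved two results on \prob{Variable-Sized Bin Covering}: \prob{Next Fit Decreasing} has ratio $9/4$ under unit supply, and there is an AFPTAS under infinite supply.

The closest work is that of Zhang and Zhao~\cite{ZZ}. They give a $(2+\eps)$-approximation and an algorithm with $\ALG\ge(1-\eps)\OPT-O(\eps^{-3})\pmax$. Both running times have the exponent $O(\eps^{-2})$. Lemma~\ref{lem:parity} below is their Lemma~2.2 in a different wording, and we include a different proof of it. Like us, they use a configuration linear program (LP) with knapsack pricing, and a matching that shares the items among profit classes.

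Our rounding borrows from \prob{Bin Packing}. There, Karmarkar and Karp~\cite{KK} obtained the additive error $O(\log^2\OPT)$ by repeatedly halving the support of an LP solution, and Hoberg and Rothvoss~\cite{HR} obtained $O(\log\OPT)$. Eisenbrand, P\'alv\"olgyi, and Rothvo\ss~\cite{EPR} related the case of three items per bin to the discrepancy of three permutations. Lemma~\ref{lem:prefix} is a weighted form of Bohus' argument for that discrepancy problem~\cite{Bohus}. Breaking a configuration into steps that involve three sizes each goes back to Dyckhoff's one-cut model~\cite{Dyckhoff}. Doron-Arad~\cite{DA} recently used such steps to reduce \prob{Bin Packing} to three items per bin while preserving the additive LP gap; see also~\cite{Slot} for related recent work. What we add is a rounding for covering that handles arbitrary profits and demands of widely differing magnitude, and that preserves the profit of the selected bins without any loss. On the negative side, every constant additive error for \prob{Bin Packing} was shown to be NP-hard in~\cite{OAI}, and this was strengthened to $\Omega(\log^*\OPT)$ in~\cite{DA}.

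\paragraph{Notation}
Sizes and demands are positive rationals. After scaling, profits are positive integers. For a set $A$ of items let $s(A)=\sum_{j\in A}s_j$, and for a set $S$ of bins let $p(S)=\sum_{i\in S}p_i$. We delete bins with $d_i>s(J)$ and assume that some bin remains, so that $1\le\pmax\le\OPT$. Bins and items are indexed such that
\[
d_1\ge\dots\ge d_m\qquad\text{and}\qquad s_1\ge\dots\ge s_n .
\]
For $A\subseteq J$ and $\theta\ge0$, let $N_A(\theta)$ be the number of items in $A$ of size at least $\theta$. We write $\log$ for the binary logarithm. Explicit running times count arithmetic operations and comparisons.

\section{Generalized Bin Covering}
\label{sec:two}

\begin{theorem}\label{thm:two}
\prob{Generalized Bin Covering} has a $2$-approximation with running time $O(nm+n\log n+m\log m)$, in the unit supply model as well as in the infinite supply model.
\end{theorem}

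Call a solution \emph{ordered} if, for all bins $i<i'$, every item on $i$ has a smaller index than every item on $i'$. The proof has two parts. First, the bins covered by any solution can be divided into two sets, each of which is covered by an ordered solution. Second, a best ordered solution can be computed exactly, without knowing anything about the bins of an optimal solution. The algorithm is given in Figure~\ref{fig:dp}.

\begin{figure}[ht]
\fbox{\begin{minipage}{0.96\textwidth}
\begin{itemize}
\item Sort bins by non-increasing demand and items by non-increasing size.
\item Set $D(i,j)=0$ whenever $i=m+1$ or $j=n+1$.
\item For $i=m,\dots,1$ and $j=n,\dots,1$, let $r(i,j)$ be the least $r$ with $s_j+\dots+s_r\ge d_i$ and set
\[
D(i,j)=\max\bigl\{D(i+1,j),\ p_i+D(i+1,r(i,j)+1)\bigr\}.
\]
The second term stands for placing the items $j,\dots,r(i,j)$ on bin $i$. It is omitted if $r(i,j)$ does not exist.
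\item Trace back from $D(1,1)$ and return the resulting solution.
\end{itemize}
\end{minipage}}
\caption{The $2$-approximation.}
\label{fig:dp}
\end{figure}

\begin{lemma}[Zhang and Zhao~\cite{ZZ}]\label{lem:parity}
Suppose that some solution covers the bins $i_1<\dots<i_k$. Then there is an ordered solution that covers $i_1,i_3,\dots$, and there is one that covers $i_2,i_4,\dots$.
\end{lemma}

\begin{proof}
Rename these bins $1,\dots,k$ and put $g_{ij}=\min\{d_i,s_j\}$. For $i<i'$ and $j<j'$ we have
\begin{equation}\label{eq:tp}
g_{ij}\,g_{i'j'}\ \ge\ g_{ij'}\,g_{i'j}.
\end{equation}
Indeed, if $s_{j'}\le d_{i'}$, then $g_{i'j'}=g_{ij'}$ and $g_{ij}\ge g_{i'j}$. Otherwise $g_{i'j'}=g_{i'j}$ and $g_{ij}\ge g_{ij'}$.

Consider the polytope of all $x\in\mathbb{R}_{\ge0}^{k\times n}$ with
\[
\sum_i x_{ij}\le1\quad\text{for all } j,\qquad\qquad \sum_j g_{ij}x_{ij}\ge d_i\quad\text{for all } i .
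\]
It contains the incidence vector of the given solution. Let $x$ be its lexicographically largest point, where the coordinates are read row by row.

Suppose that $x_{i'j}>0$ and $x_{ij'}>0$ for some $i<i'$ and $j<j'$. For a small $\gamma>0$, move an amount $\gamma g_{ij'}$ of item $j$ from bin $i'$ to bin $i$, and an amount $\gamma g_{ij}$ of item $j'$ from bin $i$ to bin $i'$. The left-hand side of the constraint for $i$ is unchanged, and the one for $i'$ does not decrease by~\eqref{eq:tp}. The first coordinate that changes is $x_{ij}$, and it increases. This contradicts the choice of $x$.

Hence the sets $X_i=\{j\mid x_{ij}>0\}$ satisfy $\max X_i\le\min X_{i'}$ for $i<i'$. Moreover, $s(X_i)\ge\sum_jg_{ij}x_{ij}\ge d_i$. If $\max X_i=\min X_{i+2}=j$, then $X_{i+1}=\{j\}$. Since $g_{i+1,j}\le d_{i+1}$, this forces $x_{i+1,j}=1$, which is impossible because $x_{ij}>0$. Thus $\max X_i<\min X_{i+2}$. The sets $X_i$ with odd $i$ therefore form an ordered solution, and so do those with even $i$.
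\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We claim that $D(i,j)$ is the maximum profit of an ordered solution that uses only the bins $i,\dots,m$ and the items $j,\dots,n$. By induction, both terms of the recurrence are attained by such solutions. Conversely, a solution of this kind that does not cover $i$ has profit at most $D(i+1,j)$. If it covers $i$, then it places an item of index at least $r(i,j)$ on $i$. The other bins then use only items after $r(i,j)$, so its profit is at most the second term. This proves the claim. Lemma~\ref{lem:parity}, applied to an optimal solution, gives $D(1,1)\ge\OPT/2$.

For fixed $i$ the index $r(i,j)$ is monotone in $j$, so all these indices are found in one scan of the prefix sums of the sizes. Hence the table is filled in time $O(nm)$. Under infinite supply, replace the second term by $p_i+D(i,r(i,j)+1)$. The table then gives the best ordered solution for the instance with $n$ consecutive copies of each bin, within the same time bound.
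\end{proof}

\section{Guarantees in Terms of the Largest Profit}
\label{sec:fine}

\subsection{A Logarithmic Additive Error}

\begin{theorem}\label{thm:log}
There is a polynomial time algorithm for \prob{Generalized Bin Covering} with $\ALG\ge\OPT-O(\pmax\log(2+\OPT/\pmax))$.
\end{theorem}

\noindent\textbf{Proof outline.}
We compute a fractional solution of profit at least $\OPT$ that overuses the items slightly (Lemma~\ref{lem:lp}). We divide it into classes of similar profit and give each class its own items (Lemma~\ref{lem:split}). The central step is Lemma~\ref{lem:round}. It turns a class that fractionally covers $k$ bins into a set of bins of no smaller profit, of which all but $O(\log(k+2))$ are covered. To this end each configuration is written as a sequence of operations that merge two objects into one. The operations are rounded individually (Lemma~\ref{lem:prefix}) and are then reassembled into trees, one per bin. The losses of the classes are summed in Lemma~\ref{lem:classes}.

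\medskip
\noindent\textbf{Definitions.}
A \emph{configuration} of bin $i$ is a set $C\subseteq J$ with $s(C)\ge d_i$. A \emph{fractional solution} $x$ gives a rational weight $x_{i,C}\ge0$ to each configuration $C$ of each bin $i$, such that $y_i:=\sum_Cx_{i,C}\le1$. It is represented by the list of its positive weights. It \emph{uses} the bins with $y_i>0$. Its \emph{profit} is $p(x)=\sum_ip_iy_i$ and its \emph{mass} is $\sum_iy_i$. Put
\[
U_x(\theta)=\sum_{i,C}x_{i,C}\,N_C(\theta).
\]
We say that $x$ has \emph{deficit $w$} with respect to $A\subseteq J$ if $U_x(\theta)\le N_A(\theta)+w$ for all $\theta\ge0$. This condition compares sizes only, so the configurations need not be subsets of $A$.

\begin{observation}\label{obs:match}
Let $X$ and $Y$ be finite multisets of non-negative numbers. Suppose that, for every $\theta\ge0$, there are at least as many elements of value at least $\theta$ in $Y$ as in $X$. Then matching the $h$-th largest element of $X$ to the $h$-th largest element of $Y$, for all $h\le|X|$, gives each element of $X$ a partner that is at least as large.
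\end{observation}

\begin{proof}
Take for $\theta$ the $h$-th largest element of $X$.
\end{proof}

We use the following known fact about \prob{Minimum Knapsack}; see~\cite{PW}. Given positive item prices, a demand, and $\eta>0$, one can find a set of items that meets the demand and costs at most $1+\eta$ times the minimum, in time polynomial in the input length and $1/\eta$. The next lemma applies the multiplicative weights method of~\cite{PST}. Its mandatory bins and admissible items are needed only in Section~\ref{sec:one}.

\begin{lemma}\label{lem:lp}
Let a set $F$ of \emph{mandatory} bins be given, and for each bin a set of \emph{admissible} items. Suppose that some solution places only admissible items, covers $F$, and earns profit $P$ on the bins outside $F$. Without knowing $P$, we can compute in polynomial time a fractional solution $x$ such that
\begin{itemize}
\item its configurations consist of admissible items,
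\item $y_i=1$ for $i\in F$, and $\sum_{i\notin F}p_iy_i\ge P$,
\item it has deficit $1$ with respect to $J$.
\end{itemize}
\end{lemma}

\begin{proof}
Discard the bins that have no admissible configuration. Let $\eta=1/(5n)$ and fix an integer target $Q$ with $0\le Q\le P$. We maintain item prices $\pi_j$, initially $1$, for $t=25mn^3$ rounds.

In each round, find for each bin $i$ an admissible configuration $C_i$ whose price $\pi(C_i)$ is within a factor $1+\eta$ of the minimum. Then find a vertex $y$ that minimizes $\sum_i\pi(C_i)y_i$ over the polytope
\[
\Bigl\{y\in[0,1]^m\ \Big|\ y_i=1\text{ for } i\in F,\ \ \sum_{i\notin F}p_iy_i\ge Q\Bigr\}.
\]
The assumed solution shows that the minimum is at most $(1+\eta)\pi(J)$. The fractional solution of this round gives weight $y_i$ to $(i,C_i)$. Let $u_j=\sum_{i:\,j\in C_i}y_i\in[0,m]$, and multiply each price $\pi_j$ by $1+\eta u_j/m$. Since $\sum_j\pi_ju_j\le(1+\eta)\pi(J)$, the total price grows by a factor of at most $1+\eta(1+\eta)/m$.

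Let $x$ be the average of the $t$ fractional solutions, and let $\bar u_j$ be the average of the values $u_j$. Using $1+\eta a\ge(1+\eta)^a$ for $a\in[0,1]$, we compare the final price of $j$ with the final total price and get
\[
(1+\eta)^{t\bar u_j/m}\ \le\ n\exp\bigl(t\eta(1+\eta)/m\bigr).
\]
As $\ln(1+\eta)\ge\eta/(1+\eta)$ and $(m\ln n)/t\le\eta^2$, it follows that $\bar u_j\le(1+\eta)(1+2\eta)\le1+1/n$. Summing over the items of size at least $\theta$ shows that $x$ has deficit $1$. The polytope does not depend on the prices, so all numbers have polynomial length.

For any target $Q$ we can run this procedure and test whether it produces a solution with deficit $1$. It succeeds for all $Q\le P$ and fails for $Q=p(I)+1$. Binary search finds a $Q$ for which it succeeds while it fails for $Q+1$. Then $Q\ge P$.
\end{proof}

The following way of sharing items is in the spirit of the rounding of Shmoys and Tardos~\cite{ST}.

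\begin{lemma}\label{lem:split}
Let $x=x^1+\dots+x^g$ be a sum of fractional solutions, and suppose that $x$ has deficit $w\in\mathbb{Z}_{\ge0}$ with respect to $A$. In polynomial time we can find disjoint sets $A_1,\dots,A_g\subseteq A$ such that each $x^l$ has deficit $w+1$ with respect to $A_l$.
\end{lemma}

\begin{proof}
For each $l$ and each integer $r$ with $w<r\le U_{x^l}(0)$, let part $l$ issue a request of size $\max\{\theta\mid U_{x^l}(\theta)\ge r\}$. Part $l$ then has exactly $\max\{0,\lfloor U_{x^l}(\theta)\rfloor-w\}$ requests of size at least $\theta$. The sum of these numbers over all $l$ is at most $\max\{0,U_x(\theta)-w\}\le N_A(\theta)$. By Observation~\ref{obs:match}, the requests can be served by distinct items of $A$ that are at least as large as requested. Let $A_l$ consist of the items serving part $l$. Then $N_{A_l}(\theta)\ge\lfloor U_{x^l}(\theta)\rfloor-w\ge U_{x^l}(\theta)-w-1$.
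\end{proof}

By a \emph{list} on a set $E$ we mean a linearly ordered subset of $E$.

\begin{lemma}\label{lem:prefix}
Let $z\in[0,1]^E$ be a rational vector whose coordinates sum to at most $\mu$, where $\mu\ge1$. Let three lists on $E$ and three rational linear functions on $\mathbb{R}^E$ be given. In polynomial time we can find $z'\in[0,1]^E$ with at most $12$ fractional coordinates, such that each function has the same value at $z'$ as at $z$, and for every prefix $\Pi$ of each list
\[
\Bigl|\sum_{e\in\Pi}(z'_e-z_e)\Bigr|\ \le\ 7(\lceil\log\mu\rceil+1).
\]
\end{lemma}

\begin{proof}
We perform $\lceil\log\mu\rceil+1$ rounds. Let $\varphi$ be the sum of the fractional coordinates at the start of a round. Scan the fractional coordinates of each list in order and cut them into blocks, closing a block as soon as its sum reaches $6$. Each list has at most $\varphi/6+1$ blocks, and each block has sum less than $7$.

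Now fix the integral coordinates, all block sums, and the values of the three functions. Move to a vertex of the resulting polytope in $[0,1]^E$. The coordinates that are not fixed are subject to at most $\varphi/2+6$ equations, so at most $\varphi/2+6$ of them remain fractional. In particular, the new sum $\varphi'$ satisfies $\varphi'-12\le(\varphi-12)/2$. After $\lceil\log\mu\rceil$ rounds we thus have $\varphi<13$, and the last round leaves at most $12$ fractional coordinates.

In any round, a prefix consists of fixed coordinates, whole blocks, and a part of at most one further block. The sum over that part lies in $[0,7]$ both before and after the round. So the sum over the prefix changes by at most $7$ per round. Finally, each round multiplies a common denominator of the coordinates by an integer of polynomial length, so the running time is polynomial.
\end{proof}

\begin{lemma}[Rounding Lemma]\label{lem:round}
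There is an absolute constant $c\ge1$ with the following property. Let $x$ be a fractional solution of mass $k$ that has deficit $3$ with respect to $A$. In polynomial time we can find a set $S$ of bins used by $x$ with $p(S)\ge p(x)$, and a placement of items of $A$ that covers all but at most $c\log(k+2)$ bins of $S$.
\end{lemma}

\begin{proof}
Let $\kappa=\lceil k\rceil+12$ and $R=\kappa(\kappa+1)$. Let $a_1\ge a_2\ge\cdots$ be the sizes of the items in $A$. The first $\min\{R,|A|\}$ of these items are \emph{big} and form the set $B$. The others are \emph{small}, and $V$ denotes their total size.

\medskip
\noindent\emph{Step 1: Solid and fluid slots.}
A \emph{slot} is a triple $(i,C,j)$ with $x_{i,C}>0$ and $j\in C$. It has size $s_j$ and weight $x_{i,C}\le1$. Arrange the slots by non-increasing size as consecutive intervals on the real line, starting at $0$, where the length of an interval is the weight of the slot. A slot is \emph{fluid} if its interval starts at or after $R+3$, and \emph{solid} otherwise.

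The solid slots have total weight at most $R+4$. Since $N_B(\theta)=\min\{R,N_A(\theta)\}$, the bound on the deficit gives
\begin{equation}\label{eq:solid}
\text{weight of the solid slots of size at least }\theta\ \le\ N_B(\theta)+4 .
\end{equation}
Let $\xi>R+3$ be a point in a slot of size $\theta$. Then $\xi\le U_x(\theta)\le N_A(\theta)+3$. So the item of $A$ with number $\lceil\xi-3\rceil$ exists, is small, and has size at least $\theta$. Let $f_{i,C}\ge0$ be the total size of the fluid slots of the pair $(i,C)$. Integrating over $\xi$ yields
\begin{equation}\label{eq:fluid}
\sum_{i,C}x_{i,C}\,f_{i,C}\ \le\ \sum_{h>R}a_h\ =\ V .
\end{equation}

\noindent\emph{Step 2: Operations.}
We define a set $E$ of \emph{operations}. Each has at most two inputs and at most one output, all of which are non-negative numbers, and a weight $z_e\in[0,1]$. Consider a pair $(i,C)$ with $x_{i,C}>0$. Let $\sigma_1,\dots,\sigma_r$ be the sizes of its solid slots, and put $\lambda_h=f_{i,C}+\sigma_1+\dots+\sigma_h$ for $0\le h\le r$. The pair contributes the following operations, each of weight $x_{i,C}$:
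\begin{itemize}
\item a \emph{source}, with no input and with output $\lambda_0=f_{i,C}$;
\item for $h=1,\dots,r$, a \emph{merge} with first input $\lambda_{h-1}$, second input $\sigma_h$, and output $\lambda_h$.
\end{itemize}
In addition, each bin $i$ used by $x$ contributes a single \emph{sink} of weight $y_i$. It has first input $d_i$, no second input, and no output. The sources weigh $k$ in total, as do the sinks, and the merges correspond to the solid slots. So the total weight is at most $\mu:=2\lceil k\rceil+R+4$.

Let $\mathrm{in}_z(\theta)$ and $\mathrm{out}_z(\theta)$ be the total weights of the inputs and of the outputs of value at least $\theta$, where each input and output has the weight of its operation. The first input of a merge equals the output of the preceding operation of its pair. The last output of a pair $(i,C)$ is $\lambda_r=s(C)\ge d_i$, and for fixed $i$ these outputs have total weight $y_i$, so they pay for the input of the sink of $i$. What remains are the second inputs, which are the solid slots. By~\eqref{eq:solid},
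\begin{equation}\label{eq:balance}
\mathrm{in}_z(\theta)\ \le\ \mathrm{out}_z(\theta)+N_B(\theta)+4\qquad\text{for all }\theta\ge0 .
\end{equation}

\noindent\emph{Step 3: Rounding.}
Form three lists: the operations that have a first input, those that have a second input, and those that have an output, each sorted non-increasingly by the respective value. Apply Lemma~\ref{lem:prefix} with the following three linear functions: the weighted profit of the sinks, the weight of the sinks, and the weighted sum of the outputs of the sources. Of the at most $12$ remaining fractional coordinates, round those of sinks up and all others down. Call the operations that now have weight $1$ \emph{chosen}, and let $S$ be the set of bins whose sinks are chosen. Then $p(S)\ge p(x)$ and $|S|\le\kappa$. By~\eqref{eq:fluid}, the outputs of the chosen sources sum to at most $V$.

The sum over any prefix of a list has changed by at most $\Delta:=7(\lceil\log\mu\rceil+1)+12$. The quantity $\mathrm{in}_z(\theta)$ is a sum over two prefixes, and $\mathrm{out}_z(\theta)$ is a sum over one. Hence the chosen operations satisfy~\eqref{eq:balance} with $4$ replaced by $w:=4+3\Delta$.

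\medskip
\noindent\emph{Step 4: Trees.}
Introduce $w$ \emph{jokers} of a size larger than every input. By Observation~\ref{obs:match}, we can serve all inputs of chosen operations by distinct objects that are at least as large. Here an object is a big item, a joker, or the output of a chosen operation.

Consider the digraph on the big items, the jokers, and the chosen operations, with an arc from each node to the operation whose input it serves. Every node has at most one outgoing arc, and sinks have none. The digraph may contain cycles, but no sink is reachable from a cycle. Hence the nodes from which the sink of $i\in S$ is reachable form a tree, and the trees of different bins are disjoint. The leaves are big items, jokers, and sources.

We give up the at most $w$ bins whose trees contain a joker. For any other bin $i\in S$, let $B_i$ be the set of big items in its tree, and let $f_i$ be the sum of the outputs of the sources in its tree. The output of a merge is the sum of its two inputs, and each input is at most the object that serves it. Induction from the leaves therefore gives
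\[
s(B_i)+f_i\ \ge\ d_i,\qquad\text{while}\qquad\sum_if_i\le V .
\]
Place $B_i$ on bin $i$. If $|A|\le R$, then $V=0$ and all these bins are covered.

\medskip
\noindent\emph{Step 5: Small items.}
Suppose that $|A|>R$, so that $|B|=R$. Arrange the small items as consecutive half-open intervals filling $[0,V)$. Give the bins that have not been given up disjoint half-open subintervals of lengths $f_i$. Place each small item on the bin, if any, whose interval contains the left endpoint of the item. Small items have size at most $a_R$, so bin $i$ receives small items of total size at least $f_i-a_R$. One more big item would thus cover it.

The sets $B_i$ and the set of unused big items divide the $\kappa(\kappa+1)$ big items into at most $\kappa+1$ parts. Some part has at least $\kappa$ items. We give up the bin that holds this part, if there is one, and add one item of the part to every other remaining bin. These bins are now covered.

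Altogether we gave up at most $w+1$ bins. Since $\mu=O((k+2)^2)$, this number is $O(\log(k+2))$.
\end{proof}

From now on, $c$ is the constant of Lemma~\ref{lem:round}.

\begin{lemma}\label{lem:classes}
Let $x$ be a fractional solution that has deficit $2$ with respect to $A$ and uses only bins of profit at most $q$. In polynomial time we can find a solution, consisting of items of $A$ and bins used by $x$, whose profit is at least $P-6cq\log(2+P/q)$ for every $P\in[0,p(x)]$.
\end{lemma}

\begin{proof}
Put $\Lambda=p(x)$. For $l\ge0$, let $x^l$ be the restriction of $x$ to the bins with profit in $(2^{-l-1}q,\,2^{-l}q]$. At most $m$ of these parts are non-zero. The mass $k_l$ of $x^l$ is at most $2^{l+1}\Lambda/q$, and hence $\log(k_l+2)\le l+1+\log(2+\Lambda/q)$. Divide $A$ among the non-zero parts by Lemma~\ref{lem:split}, and apply Lemma~\ref{lem:round} to each of them. The selected bins have total profit at least $\Lambda$. Those that stay uncovered have total profit at most
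\[
\sum_{l\ge0}2^{-l}q\cdot c\bigl(l+1+\log(2+\Lambda/q)\bigr)\ =\ cq\bigl(4+2\log(2+\Lambda/q)\bigr)\ \le\ 6cq\log(2+\Lambda/q).
\]
So we earn at least $\psi(\Lambda)$, where $\psi(P)=P-6cq\log(2+P/q)$. If $\psi(P)\le0$, there is nothing to prove. Otherwise $\psi(0)<0<\psi(P)$, and convexity of $\psi$ gives $\psi(\Lambda)\ge\psi(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Apply Lemma~\ref{lem:lp} with no mandatory bins and with all items admissible. This gives $x$ with $p(x)\ge\OPT$ and deficit $1$. Then apply Lemma~\ref{lem:classes} with $A=J$, $q=\pmax$, and $P=\OPT$.
\end{proof}

\begin{corollary}
The algorithm of Theorem~\ref{thm:log} satisfies $\ALG\ge(1-\eps)\OPT-O(\log(2/\eps))\pmax$ for all $0<\eps\le1$ simultaneously.
\end{corollary}

\begin{proof}
Use $\log(2+r)\le\log(1/\gamma)+\gamma(2+r)$ with $r=\OPT/\pmax$ and $\gamma=\eps/(6c)$.
\end{proof}

\subsection{Losing Only One Bin}
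\label{sec:one}

\begin{theorem}\label{thm:one}
For every fixed $\eps>0$ there is a polynomial time algorithm for \prob{Generalized Bin Covering} with $\ALG\ge\OPT-\max\{\pmax,\eps\,\OPT\}$.
\end{theorem}

\noindent\textbf{Proof outline.}
We guess a constant number of valuable bins, and we guess how the $O(\log n)$ largest items are distributed among them. Since the remaining items are no larger, a small amount of slack suffices to complete these bins by rounding. If enough cheap bins have a large load, we create the slack by giving up a few of them, and we lose only $\eps\,\OPT$. Otherwise the largest items are concentrated on a constant number of bins. Giving up one of these bins then releases logarithmically many large items. They provide the slack, and they also cover \emph{every} bin that the Rounding Lemma misses, so nothing else is lost. A logarithmic number of items is at the same time few enough to enumerate and many enough to repair the rounding.

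\medskip
\noindent\textbf{Definitions.}
Choose constants $\delta$ and $K$, depending only on $\eps$, such that
\begin{equation}\label{eq:const}
0<\delta\le\eps/4,\qquad 6c\,\delta\log(2+1/\delta)\le\eps/2,\qquad \delta\sum_{h=1}^K\frac1h>1 .
\end{equation}
Put $W=\lceil c\log(n+3)\rceil$ and $b=3K(6K+W)$. If $n\le b$, then $n$ is bounded by a constant, and we try all $(m+1)^n$ solutions. So let $n>b$. The \emph{top items} are $T=\{1,\dots,b\}$, and $\tau=s_b$. Top items have size at least $\tau$, and all other items have size at most $\tau$. The algorithm is given in Figure~\ref{fig:one}.

\begin{figure}[ht]
\fbox{\begin{minipage}{0.96\textwidth}
A \emph{guess} consists of a set $H$ of at most $3K$ bins, disjoint sets $T_i\subseteq T$ for $i\in H$, and one of the following options, which define a set $L$ of bins and a \emph{reserve} $Z$ of items:
\begin{itemize}
\item[(a)] $L=\{i\notin H\mid p_i\le q\}$ for some $q\in\{p_1,\dots,p_m\}$, and $Z=\emptyset$;
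\item[(b)] $L=\{i\notin H\mid d_i\le\tau\}$, and $Z=T\setminus\bigcup_{i\in H}T_i$.
\end{itemize}
Carry out the following steps for every guess, and return the best solution found.
\begin{enumerate}
\item For $i\in H$ put $d_i'=d_i+2\tau-s(T_i)$, and let $F=\{i\in H\mid d_i'>0\}$. Let $J'$ be $J$ without $Z$ and without the sets $T_i$.
\item Apply Lemma~\ref{lem:lp} to the bins $F\cup L$ and the items $J'$. The bins in $F$ are mandatory, have demands $d_i'$, and admit the items in $J\setminus T$. The bins in $L$ keep their demands and admit all of $J'$. Skip the guess if this fails.
\item Write the result as $x^L+\sum_{i\in F}x^i$, according to the bins. Divide $J'$ by Lemma~\ref{lem:split}, obtaining sets $A_L$ and $A_i$ for $i\in F$. Put $A_i=\emptyset$ for $i\in H\setminus F$. Place $T_i\cup A_i$ on each bin $i\in H$.
\item Under option (a), apply Lemma~\ref{lem:classes} to $x^L$ and $A_L$. Under option (b), apply Lemma~\ref{lem:round} to $x^L$ and $A_L$, and add one item of $Z$ to each uncovered bin of $S$ as long as $Z$ lasts.
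\end{enumerate}
\end{minipage}}
\caption{The algorithm of Theorem~\ref{thm:one}.}
\label{fig:one}
\end{figure}

We say that a guess \emph{supports the profit $P$} if there is a solution with the following properties. Each bin $i\in H$ has load at least $d_i+2\tau$, and its top items are exactly $T_i$. No item of $Z$ is used. The covered bins in $L$ have total profit at least $P$.

\begin{observation}\label{obs:guess}
If a guess supports the profit $P$, then after Step~3 all bins in $H$ are covered, $p(x^L)\ge P$, and $x^L$ has deficit $2$ with respect to $A_L$.
\end{observation}

\begin{proof}
Removing the sets $T_i$ from the supporting solution shows that the hypothesis of Lemma~\ref{lem:lp} holds in Step~2. So $p(x^L)\ge P$, and by Lemma~\ref{lem:split} every part has deficit $2$ with respect to its own items. A bin $i\in H\setminus F$ is covered by $T_i$. For $i\in F$, the configurations of $x^i$ have total weight $1$ and contain only items of size at most $\tau$. Therefore
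\[
d_i'\ \le\ \sum_Cx_{i,C}\,s(C)\ =\ \int_0^\tau U_{x^i}(\theta)\,d\theta\ \le\ \int_0^\tau\bigl(N_{A_i}(\theta)+2\bigr)\,d\theta\ \le\ s(A_i)+2\tau .
\]
By the definition of $d_i'$, this means $s(T_i)+s(A_i)\ge d_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
There are at most $(m+1)^{3K+1}(3K+1)^b$ guesses. Since $K$ is constant and $b=O(\log n)$, the running time is polynomial.

Fix an optimal solution, and let $O\neq\emptyset$ be the set of bins it covers. Let $q_1\ge q_2\ge\cdots$ be their profits, continued by zeros. There is an index $h\le K$ with $hq_h\le\delta\,\OPT$. Otherwise~\eqref{eq:const} would give $q_1+\dots+q_K>\OPT$. Let $H_0$ consist of the $\min\{h-1,|O|\}$ most profitable bins of $O$. Call a bin of $O\setminus H_0$ \emph{heavy} if its load is at least $\tau$.

\medskip
\noindent\emph{Case 1: There are at least $2|H_0|$ heavy bins.}
Then $O\setminus H_0$ is not empty. So $q:=q_h$ is the largest profit in this set, and $q\le\delta\,\OPT$. Give up $2|H_0|$ heavy bins, and add the contents of two of them to each bin of $H_0$. Now every $i\in H_0$ has load at least $d_i+2\tau$. The profit lost is at most $2hq\le2\delta\,\OPT\le\eps\,\OPT/2$.

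Consider the guess with $H=H_0$, with the sets $T_i$ of this modified solution, and with option~(a) for $q$. It supports the total profit $P$ of the remaining bins of $O\setminus H_0$, where
\[
p(H)+P\ \ge\ (1-\eps/2)\OPT .
\]
By Observation~\ref{obs:guess} and Lemma~\ref{lem:classes}, the algorithm earns at least $p(H)+P-6cq\log(2+P/q)$. The function $q\log(2+P/q)$ is non-decreasing in $P$. It is also non-decreasing in $q$, because $\ln(2+r)\ge r/(2+r)$ for $r\ge0$. So by~\eqref{eq:const} the subtracted term is at most $6c\,\delta\,\OPT\log(2+1/\delta)\le\eps\,\OPT/2$. Hence $\ALG\ge(1-\eps)\OPT$.

\medskip
\noindent\emph{Case 2: There are fewer than $2|H_0|$ heavy bins.}
Then $H_0\ne\emptyset$. Move all items that are not on a bin of $O$ to some bin of $H_0$. Let $H_1$ consist of $H_0$ and the heavy bins, so that $|H_1|\le3K$. Each bin of $O\setminus H_1$ has load less than $\tau$. It therefore has demand less than $\tau$ and holds no top item. Thus all $b$ top items lie on bins of $H_1$, and some bin $i^*\in H_1$ holds at least $b/(3K)=6K+W$ of them.

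Give up $i^*$, and add two of its top items to each bin of $H:=H_1\setminus\{i^*\}$. Now every $i\in H$ has load at least $d_i+2\tau$, and at least $W$ top items are unused. Consider the guess with this set $H$, with the sets $T_i$ of this modified solution, and with option~(b). It has $|Z|\ge W$ and supports the profit $p(O\setminus H_1)$.

By Observation~\ref{obs:guess}, the algorithm covers $H$, and in Step~4 it selects a set $S\subseteq L$ with $p(S)\ge p(O\setminus H_1)$. Configurations are non-empty, so the mass of $x^L$ is at most $U_{x^L}(0)\le n+1$. Hence Lemma~\ref{lem:round} leaves at most $W$ bins of $S$ uncovered. Each of them has demand at most $\tau$ and is covered by its item from $Z$. So all of $S$ is covered, and
\[
\ALG\ \ge\ p(H)+p(O\setminus H_1)\ =\ \OPT-p_{i^*}\ \ge\ \OPT-\pmax .\qedhere
\]
\end{proof}

\subsection{Inapproximability}

The lower bound in the next theorem is the \prob{Partition} construction with added unit bins from~\cite{HS}, with the profits chosen differently.

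\begin{theorem}\label{thm:tight}
Let $0<\alpha\le1/2$ be a fixed rational number. On the instances of \prob{Generalized Bin Covering} with unit supply and $\pmax\le\alpha\,\OPT$, there is a $1/(1-\alpha)$-approximation. No smaller ratio is possible on these instances unless $\PNP$.
\end{theorem}

\begin{proof}
The algorithm is that of Theorem~\ref{thm:one} with $\eps=\alpha$.

For the lower bound, write $\alpha=u/v$ with positive integers $u$ and $v$. Take a \prob{Partition} instance consisting of positive integers with sum $2\sigma$, where $\sigma$ is an integer. Multiply these numbers by $v$ to obtain items, and add $v-2u$ items of size $1$. There are two large bins with demand $v\sigma$ and profit $u$, and $v-2u$ bins with demand and profit $1$.

If a partition exists, then all bins can be covered. So $\OPT=v$ and $\pmax=u=\alpha\,\OPT$, and an algorithm with ratio below $1/(1-\alpha)$ earns more than $v-u$.

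Conversely, any solution of profit more than $v-u$ covers both large bins. The unit items have total size less than $v$. So on each large bin the scaled items have total size more than $v(\sigma-1)$, and hence at least $v\sigma$. This yields a partition. The algorithm would therefore decide \prob{Partition}.
\end{proof}

Finally, we explain why Theorem~\ref{thm:one} needs the term $\eps\,\OPT$. We use the following case of a recent result of Doron-Arad~\cite[Theorem~1.1]{DA}, on which nothing else in this paper depends. There is a constant $\beta>0$ such that, for $3M$ items with sizes in $(1/4,5/12)$, it is NP-hard to distinguish whether they can be packed into $M$ unit bins or need more than $M+\beta\log^*M$ unit bins. The transfer to covering is routine, and we do not claim it as new.

\begin{observation}\label{obs:logstar}
Unless $\PNP$, no polynomial time algorithm for classical \prob{Bin Covering} guarantees $\ALG\ge\OPT-(\beta/8)\log^*\OPT$. In particular, Theorem~\ref{thm:one} can hold neither with $\eps=0$ nor with a running time polynomial in $1/\eps$.
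\end{observation}

\begin{proof}
Replace each size $s$ by $2/3-s$, which again lies in $(1/4,5/12)$. Two of the new items never cover a unit bin. Three of them do so if and only if the corresponding old items fit into one. So a packing into $M$ bins, which must have three items per bin, gives $\OPT=M$ for the covering instance.

Conversely, suppose that $M-t$ bins are covered. At most $3t$ of them hold more than three items, so at least $M-4t$ of them correspond to feasible triples. Packing the other at most $12t$ items singly gives a packing into at most $M+8t$ bins. An algorithm with the stated guarantee would therefore distinguish the two cases. For the last claim, note that $\eps=0$ and $\eps=1/n$ both give $\ALG\ge\OPT-1$ on classical instances.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJKL} S.~F. Assmann, D.~S. Johnson, D.~J. Kleitman, and J.~Y.-T. Leung. On a dual version of the one-dimensional bin packing problem. \emph{Journal of Algorithms} 5, 1984.

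\bibitem{Bohus} G.~Bohus. On the discrepancy of 3 permutations. \emph{Random Structures \& Algorithms} 1, 1990.

\bibitem{CJK} J.~Csirik, D.~S. Johnson, and C.~Kenyon. Better approximation algorithms for bin covering. In \emph{Proc.\ SODA}, 2001.

\bibitem{DA} I.~Doron-Arad. Additive $\Omega(\log^*\mathrm{OPT})$ gap for bin packing with three items per bin. Preprint, arXiv:2611.09447, 2026.

\bibitem{Dyckhoff} H.~Dyckhoff. A new linear programming approach to the cutting stock problem. \emph{Operations Research} 29, 1981.

\bibitem{EPR} F.~Eisenbrand, D.~P\'alv\"olgyi, and T.~Rothvo\ss. Bin packing via discrepancy of permutations. \emph{ACM Transactions on Algorithms} 9, 2013.

\bibitem{HS} M.~Hellwig and A.~Souza. Approximation algorithms for generalized and variable-sized bin covering. In \emph{Proc.\ APPROX}, 2012. arXiv:1109.3544.

\bibitem{HR} R.~Hoberg and T.~Rothvoss. A logarithmic additive integrality gap for bin packing. In \emph{Proc.\ SODA}, 2017. arXiv:1503.08796.

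\bibitem{JS} K.~Jansen and R.~Solis-Oba. An asymptotic fully polynomial time approximation scheme for bin covering. \emph{Theoretical Computer Science} 306, 2003.

\bibitem{KK} N.~Karmarkar and R.~M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. In \emph{Proc.\ FOCS}, 1982.

\bibitem{OAI} OpenAI. Additive hardness and unbounded configuration gaps in bin packing. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{PST} S.~A. Plotkin, D.~B. Shmoys, and \'E.~Tardos. Fast approximation algorithms for fractional packing and covering problems. \emph{Mathematics of Operations Research} 20, 1995.

\bibitem{PW} K.~Pruhs and G.~J. Woeginger. Approximation schemes for a class of subset selection problems. \emph{Theoretical Computer Science} 382, 2007.

\bibitem{ST} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming} 62, 1993.

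\bibitem{Slot} Slot trees and the additive configuration gap in bin packing. Preprint, arXiv:2612.24601, 2026.

\bibitem{ZZ} G.~Zhang and Y.~Zhao. Better approximation algorithms for the unit-supply generalized bin covering problem. Preprint, arXiv:2612.30992, 2026.

\end{thebibliography}

\end{document}
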